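\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{fullpage}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Ga}{\Gamma}
\newcommand{\p}{\partial}
\newcommand{\lon}{\longrightarrow}
\newcommand{\sip}{\smallskip}
\newcommand{\PCYf}{\mathcal{P}re\mathcal{CY}}
\newcommand{\PCY}{\mathcal{P}re\mathcal{CY}^3}
\newcommand{\DLie}{\mathcal{DL}\mathit{ie}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\val}{\mathrm{val}}

\tikzset{vx/.style={circle,fill,inner sep=1.3pt}, gh/.style={densely dotted}}
\newcommand{\fourv}[4]{\begin{tikzpicture}[baseline=-0.5ex,scale=0.65,>=stealth]
\node[vx] (c) at (0,0) {};
\draw[->,#1] (c)--(0,1); \draw[->,#2] (c)--(0,-1);
\draw[->,#3] (-1,0)--(c); \draw[->,#4] (1,0)--(c);
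\end{tikzpicture}}

\begin{document}

\title{On small models of dg properads of pre-CY algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof of S.~Merkulov's theorem that the dg properad of pre-CY algebras is quasi-isomorphic to its quotient with four generators of valency $\leq 4$. After auxiliary hairs are inserted between parallel edges, the four generators become copies of one four-valent corolla, and the theorem follows by removing such corollas from a graph one at a time.

\sip

The same argument applies to pre-CY algebras without curvature terms. It also reproves J.~Leray's theorem on the properad of double Lie algebras, on which the original proof depends.

\sip

\noindent {\sc Mathematics Subject Classifications} (2020). 18G85, 18M70, 18M85

\noindent {\sc Key words}. Properad, pre-Calabi-Yau algebra, ribbon graph, double Lie algebra.
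\end{abstract}

\maketitle

{\Large
\section{\bf Introduction}
}

A pre-CY algebra is a non-commutative and homotopical counterpart of a Poisson manifold. The notion is due to Kontsevich and Vlassopoulos (see \cite{KTV,IKV}), and its finite-dimensional version goes back to Tradler and Zeinalian \cite{TZ}. Pre-CY algebras of degree $d\in\Z$ are the representations of a dg free properad $(\PCYf_d,\delta)$. Its generators are ribbon corollas with $m\geq 1$ outgoing and $n\geq 0$ incoming legs, arranged in an arbitrary cyclic order, and $\delta$ splits vertices. We recall the details in \S\ref{sec:def}.

\sip

Merkulov discovered in \cite{M2} that all but four of these generators can be discarded. Let $J\subset \PCYf_d$ be the ideal generated by all corollas other than
\begin{equation}\label{eq:four}
\text{the $(2,0)$-corolla, the $(2,1)$-corolla, the $(1,2)$-corolla, and the alternating $(2,2)$-corolla.}
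\end{equation}
Here a corolla is {\it alternating}\, if its incoming and outgoing legs alternate in the cyclic order. Let $\langle J,\delta J\rangle$ be the differential closure of $J$, and set $\Delta\PCYf_d:=\PCYf_d/\langle J,\delta J\rangle$. Our purpose is to give a simple proof of the main result of \cite{M2}.

\subsection{Main Theorem}\label{thm:main} {\it For every $d\in\Z$ the projection
$$
\pi:\PCYf_d\lon \Delta\PCYf_d
$$
is a quasi-isomorphism of dg properads.}

\medskip

Setting all $(m,0)$-corollas to zero gives the dg properad $\PCY_d$ of pre-CY algebras without curvature terms, studied by Quesney \cite{Q}. Let $J^3$ be the image of $J$ in it. A few extra lines give the second small model of \cite{M2}.

\subsection{Theorem}\label{thm:three} {\it The projection $\PCY_d\lon \PCY_d/\langle J^3,\delta J^3\rangle$ is a quasi-isomorphism.}

\subsection{On the earlier proof and the present one}
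The only earlier proof known to us is that of \cite{M2}, which adapts the method of \cite{M1}. It uses an intermediate complex and three filtrations: by sources, by directed paths and by trivalent vertices. These reduce the theorem to the cohomology of the operad $\mathcal{A}ss_\infty$, of two modules over it, and of a complex related to infinitesimal bialgebras, and finally to Leray's theorem \cite{L} that the properad of double Lie algebras is Koszul. Leray's proof in turn rests on a Koszul duality theory for protoperads.

\sip

We use none of these results. Our proof consists of two observations.
\begin{itemize}
\item[(I)] Insert a {\it ghost}\, hair between any two neighbouring half-edges which have the same direction. Then every vertex becomes alternating, and the corollas (\ref{eq:four}) are exactly those which become four-valent. This gives a grading in which $J$ is the positive part and $\delta$ has a simple leading term $\p$.
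\item[(II)] Mark an outgoing hair, a ghost if there is one. Splitting off this hair together with its two neighbours cancels, with respect to $\p$, all graphs except those in which the hair sits on a four-valent vertex with no outgoing internal edges. One deletes that vertex and continues by induction.
\end{itemize}
Leray's theorem comes out as the case with no ghosts, see \S\ref{sec:dlie}.

\sip

Some ingredients have familiar ancestors. The cancellation in (II) is an elementary instance of algebraic Morse theory \cite{F,S}. Splitting off a four-valent vertex imitates splitting off a transposition from a permutation, as in Visy's factorability structure on the symmetric groups (see \cite{HO}). The weight which controls the cancellation is in the spirit of Kontsevich's path filtration \cite{MV}. Marking and averaging is a standard device, applied to sources in \cite{M2}, and marked legs are used in a different way in Khoroshkin's criterion for Koszulness of properads \cite{Kh}.

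\subsection{Some notation}
As in \cite{M2}, the ground field $\K$ has characteristic zero. A hair (or leg) counts as a half-edge of the vertex to which it is attached. The number of half-edges at a vertex $v$ is denoted by $\val(v)$. Two cyclically consecutive half-edges at $v$ are called {\it neighbours}, and the gap between them is a {\it corner}. Thus $v$ has $\val(v)$ corners.

\bigskip

{\Large
\section{\bf Ghost hairs and small models for $\PCYf_d$ and $\PCY_d$}
}

\subsection{Definition of $\PCYf_d$}\label{sec:def}
By a {\it graph}\, we mean a finite ribbon graph with directed edges and labelled directed hairs such that
\begin{itemize}
\item there are no closed directed paths;
\item every vertex is at least bivalent and has an outgoing half-edge;
\item there are no passing vertices, that is, vertices of type $(1,1)$.
\end{itemize}
The last condition is the standing convention of \cite[\S 2.1.2]{M2}. The properad $\PCYf_d$ is freely generated by the one-vertex graphs, an $(m,n)$-corolla having degree $(2-d)m-n+d$. Apart from the unit, which plays no role here, $\PCYf_d(m,n)$ is spanned by connected graphs with $m$ outgoing and $n$ incoming hairs.

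\sip

Every connected component of a graph has an outgoing hair, and an automorphism of a connected ribbon graph which fixes a half-edge is trivial. Hence graphs have no non-trivial automorphisms, and their isomorphism classes form a basis, each element of which is defined up to sign.

\subsubsection{\bf The differential}
To {\it split}\, a vertex $v$, divide its half-edges into two non-empty cyclic intervals, attach these to new vertices $v'$ and $v''$ respectively, and join the new vertices by an edge $v'\to v''$. This creates no closed directed paths. One has
$$
\delta\Ga=\sum \pm\,\Ga',
$$
where the sum runs over all splittings of vertices of $\Ga$ whose result $\Ga'$ is again a graph. All we need to know about the signs is that $\delta$ is a derivation and $\delta^2=0$.

\subsubsection{\bf Disconnected graphs}
Let $\sG=\{\sG(m,n)\}$ be the complex spanned in the same way by all graphs, connected or not, including the empty one. Splitting preserves the number of components, so the connected graphs span a direct summand of $\sG$.

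\subsection{Ghost hairs}\label{sec:ghost}
Call a corner {\it parallel}\, if the two half-edges bounding it are both incoming or both outgoing. The {\it completion}\, $\widehat\Ga$ of a graph $\Ga$ is obtained by inserting into every parallel corner an unlabelled {\it ghost}\, hair, directed oppositely to these two half-edges. The original half-edges are called {\it genuine}. We write $|v|$ for the valency of $v$ in $\widehat\Ga$. The completion has the following properties:
\begin{itemize}
\item[(a)] every vertex is alternating and has valency $\geq 4$;
\item[(b)] no two ghosts are neighbours;
\item[(c)] every vertex has a genuine outgoing half-edge.
\end{itemize}
Indeed, $|v|$ is even, and $|v|=2$ would mean that $v$ is passing.

\sip

Conversely, call a ribbon graph with ghost hairs {\it admissible}\, if it has no closed directed paths and satisfies (a)--(c). Erase its ghosts. By (b), each vertex keeps at least two half-edges. By (a) and (b), the parallel corners of the result are exactly those which contained a ghost; in particular no vertex becomes passing. Hence {\it completion is a bijection between graphs and admissible graphs}, and we use it to identify the two.

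\sip

There are four admissible vertices with $|v|=4$ (ghosts are dotted):
$$
\fourv{solid}{solid}{gh}{gh}\ ,\qquad
\fourv{solid}{solid}{solid}{gh}\ ,\qquad
\fourv{solid}{gh}{solid}{solid}\ ,\qquad
\fourv{solid}{solid}{solid}{solid}\ .
$$
They are the completions of the corollas (\ref{eq:four}). Define the {\it excess}\, of a graph by
$$
\ex(\Ga):=\sum_{v}\left(\frac{|v|}{2}-2\right)\geq 0,
$$
and let a subscript $p$ denote the span of graphs of excess $p$. Then
\begin{equation}\label{eq:J}
J=\bigoplus_{p\geq 1}(\PCYf_d)_p .
\end{equation}

\subsection{Proof of Main Theorem \ref{thm:main}}
We first find the leading term of $\delta$ with respect to the excess, and then show that it has no cohomology in positive excess.

\subsubsection{\sf Claim I}\label{claim1}
{\it One has $\delta=\p+\delta'$, where $\p$ lowers the excess by one and $\delta'$ does not lower it. The operator $\p$ is the signed sum of all splittings of vertices of $\widehat\Ga$ whose result is admissible.}

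\begin{proof}
A splitting of a vertex $v$ of $\Ga$ cuts two corners and leaves the others intact. Consider a cut corner, bounded by a half-edge $a$ which goes to $v'$ and a half-edge $b$ which goes to $v''$. It is replaced by two corners. One lies between $a$ and the new edge, which is outgoing at $v'$. The other lies between $b$ and the new edge, which is incoming at $v''$. The ghosts in these corners are as follows.
$$
\begin{array}{cc|c|c}
a & b & \text{before splitting} & \text{after splitting}\\ \hline
\text{out} & \text{out} & \text{one incoming} & \text{one incoming, at } v'\\
\text{in} & \text{in} & \text{one outgoing} & \text{one outgoing, at } v''\\
\text{in} & \text{out} & \text{none} & \text{none}\\
\text{out} & \text{in} & \text{none} & \text{one at } v' \text{ and one at } v''
\end{array}
$$
Let $t\in\{0,1,2\}$ be the number of cut corners of the last kind. Then $|v'|+|v''|=|v|+2+2t$, so the excess changes by $t-1$. Thus $\p$ consists of the splittings with $t=0$. The table shows that these just carry the ghosts along, so they are splittings of $\widehat\Ga$.

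Conversely, take a splitting of $\widehat\Ga$ with admissible result. Each of its two intervals contains at least three half-edges by (a), hence a genuine one by (b). Erasing the ghosts therefore gives a splitting of $\Ga$. It creates no new ghosts, so $t=0$.
\end{proof}

It follows that $\p$ is a derivation and $\p^2=0$. Moreover, $\p$ preserves the numbers of incoming and of outgoing ghosts, and it never splits a vertex with $|v|=4$.

\subsubsection{\sf Claim II}\label{claim2}
{\it The cohomology of $(\sG,\p)$ vanishes in positive excess.}

\begin{proof}
This cohomology is graded by the excess and by the number of vertices. We use induction on the number of vertices, for all $m$ and $n$ at once. The empty graph has excess zero, which starts the induction. Every other graph has an outgoing hair. So fix $m\geq 1$ and $n,q\geq 0$, and let $\sC$ be the direct summand of $(\sG(m,n),\p)$ spanned by admissible graphs with exactly $q$ outgoing ghosts.

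\sip

{\it Step 1: marking a hair.} Let $\sC^\star$ be spanned by pairs $(\Ga,h)$, where $\Ga$ is a graph from $\sC$ and $h$ is an outgoing hair of $\widehat\Ga$, required to be a ghost if $q>0$. This choice guarantees the following:
\begin{itemize}
\item[$(*)$] if $h$ is a ghost, then both its neighbours are genuine; if $h$ is genuine, then all outgoing half-edges of $\widehat\Ga$ are genuine.
\end{itemize}
Let $\p$ act on $\sC^\star$ by carrying the mark along, with the same signs as in $\sC$. We still have $\p^2=0$. The terms which split two different vertices cancel in pairs as before. The terms which split one vertex twice replace it by a planar tree, and they cancel because $\p^2$ vanishes on the corresponding corolla. The mark does not disturb this cancellation, since a ghost of such a tree is determined by its position in the cyclic order of the genuine legs.

Every graph in $\sC$ has the same number $N\geq 1$ of markings, namely $N=q$ if $q>0$ and $N=m$ otherwise. Summing over all markings and forgetting the mark are chain maps $\sC\to\sC^\star\to\sC$ whose composition is $N\cdot\mathrm{Id}$. So it suffices to prove the required vanishing for $\sC^\star$.

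Let $v$ be the vertex carrying $h$. We decompose $\sC^\star=\sA\oplus\sB\oplus\sT$ according to three cases:
\begin{itemize}
\item[$\sA$:] $|v|\geq 6$;
\item[$\sB$:] $|v|=4$, and the outgoing half-edge opposite to $h$ belongs to an internal edge;
\item[$\sT$:] $|v|=4$, and the outgoing half-edge opposite to $h$ is a hair.
\end{itemize}
Four-valent vertices are never split, so $\sB$ and $\sT$ are subcomplexes.

\sip

{\it Step 2: the quotient $\sC^\star/\sT$ is acyclic.} For a marked graph $\Ga$ from $\sA$, let $s(\Ga)$ be the result of splitting off $h$ together with its two neighbours $a_1,a_2$:
$$
\begin{tikzpicture}[baseline=-0.5ex,scale=0.75,>=stealth]
\node[vx,label=below:{$\scriptstyle v$}] (v) at (0,0) {};
\draw[->] (v)--(-1.3,0) node[left] {$h$};
\draw[<-] (v)--(-0.7,1) node[above] {$a_1$};
\draw[<-] (v)--(-0.7,-1) node[below] {$a_2$};
\draw[->] (v)--(0.7,1);
\draw[->] (v)--(0.7,-1);
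\node at (0.9,0.12) {$\vdots$};
\end{tikzpicture}
\qquad\stackrel{s}{\longmapsto}\qquad
\begin{tikzpicture}[baseline=-0.5ex,scale=0.75,>=stealth]
\node[vx,label=below left:{$\scriptstyle v'$}] (u) at (0,0) {};
\node[vx,label=below:{$\scriptstyle v''$}] (w) at (1.8,0) {};
\draw[->] (u)--(-1.3,0) node[left] {$h$};
\draw[<-] (u)--(0,1) node[above] {$a_1$};
\draw[<-] (u)--(0,-1) node[below] {$a_2$};
\draw[->] (u)--(w) node[midway,above] {$e$};
\draw[->] (w)--(2.6,1);
\draw[->] (w)--(2.6,-1);
\node at (2.8,0.12) {$\vdots$};
\end{tikzpicture}
$$
Conditions (a) and (b) clearly hold for $s(\Ga)$, and (c) holds at $v'$ because of $e$. The vertex $v''$ inherits all outgoing half-edges of $v$ except $h$. One of them is genuine: by (c) if $h$ is a ghost, and by $(*)$ otherwise. So $s(\Ga)$ is a marked graph from $\sB$.

Conversely, take a marked graph from $\sB$ and contract the edge $e:v'\to v''$ opposite to $h$. This creates no closed directed path, because $e$ is the only internal edge leaving $v'$. Conditions (a) and (c) clearly survive. Each new pair of neighbours consists of some $a_i$ and an outgoing half-edge of $v''$, so (b) survives by $(*)$. The result lies in $\sA$. Hence $s$ is a bijection between the bases of $\sA$ and $\sB$.

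Define the {\it weight}\, of a marked graph as the positive integer
$$
w(\Ga):=\sum_{u}\bigl(|u|-2\bigr),
$$
where $u$ runs over the vertex carrying $h$ and all vertices reachable from it by directed paths. The map $s$ preserves the weight: it replaces $v$ in this sum by $v'$ and $v''$, and $(|v'|-2)+(|v''|-2)=|v|-2$.

Now consider the component $\p_0:\sA\to\sB$ of $\p$. Each term of $\p_0\Ga$ splits $v$ into two vertices, of which the one carrying $h$ is four-valent. If the new edge leaves this four-valent vertex, then it is opposite to $h$, and the splitting is $s(\Ga)$. If the new edge enters it, then the other new vertex is not reachable from it, as there are no closed directed paths. No old vertex becomes newly reachable, so in this case the weight drops. Therefore
$$
\p_0\Ga=\pm\, s(\Ga)+\text{terms of smaller weight},
$$
and $\p_0$ is an isomorphism by induction on the weight.

Finally, let $x$ be a cycle in $\sC^\star/\sT=\sA\oplus\sB$. Since $\p_0$ is surjective, we can subtract a boundary so that $x\in\sA$. Then $\p_0x=0$, and so $x=0$.

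\sip

{\it Step 3: deleting a vertex.} By Step 2 it remains to treat $\sT$. In a graph from $\sT$, no internal edge leaves $v$. Let $c$ be the four-valent corolla formed by $v$, together with its ghosts, its mark, and the labels of those of its legs which are hairs of the graph. At most two legs of $c$ belong to internal edges. They are incoming, and the mark gives them a canonical order.

Delete $v$ with its hairs, and turn these internal edges into genuine outgoing hairs, labelled according to that order. The result $\Ga'$ is an admissible graph, possibly empty or disconnected. It has the same excess and one vertex fewer, and its number of outgoing ghosts is $\max(q-1,0)$. Conversely, any admissible graph with this number of outgoing ghosts and the appropriate genuine hairs can be grafted to $c$, because (a)--(c) concern one vertex at a time and grafting to $c$ creates no closed directed path.

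As $\p c=0$, the Leibniz rule shows that grafting to $c$ commutes with $\p$ up to an overall sign. Thus $\sT$ is a direct sum, over the possible $c$, of shifted copies of direct summands of complexes $(\sG(m',n'),\p)$. This identification preserves the excess and lowers the number of vertices by one. The induction hypothesis completes the proof.
\end{proof}

\subsubsection{\sf From $\p$ to $\delta$}\label{sec:end}
Since $\delta$ is a derivation, $J+\delta J$ is an ideal, so it is the kernel of $\pi$. We must show that it is acyclic. The differential preserves $m$, $n$ and the loop number $g$ of a connected graph, so we fix these. Then the excess is bounded: as $|v|\leq 2\,\val(v)$, we have
$$
\ex(\Ga)\leq\sum_v\bigl(\val(v)-2\bigr)=m+n+2g-2 .
$$

Let $x\in J+\delta J$ be a $\delta$-cycle. After subtracting an element of $\delta J$ we may assume that $x\in J$. By (\ref{eq:J}), $x=x_p+x_{p+1}+\ldots$ for some $p\geq 1$, where $x_i$ has excess $i$. The component of excess $p-1$ in the equation $\delta x=0$ reads $\p x_p=0$. By Claim II, $x_p=\p y$ for some linear combination $y$ of connected graphs of excess $p+1$ with the same $m,n,g$. Then $y\in J$, and $x-\delta y$ is a cycle involving only graphs of excess $\geq p+1$. After finitely many such steps we reach zero, so $x\in\delta J$. The Main Theorem is proven. \hfill$\Box$

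\subsection{Proof of Theorem \ref{thm:three}}
The properad $\PCY_d$ is spanned by the connected admissible graphs which also satisfy
\begin{itemize}
\item[(d)] every vertex has a genuine incoming half-edge,
\end{itemize}
and splittings which violate (d) are omitted from its differential. Add (d) to the definition of admissibility. Claim I and \S\ref{sec:end} are unchanged.

In Claim II, fix also the number $q'$ of incoming ghosts. If $q>0$ or $q'=0$, then the neighbours $a_1,a_2$ of the marked hair are genuine. Hence $s$ and its inverse preserve (d), and the proof goes through as before. If $q=0$ and $q'>0$, mark an incoming ghost and run the same argument with all arrows reversed. This is legitimate because the set of conditions (a)--(d) is invariant under reversal. \hfill$\Box$

\bigskip

{\Large
\section{\bf Relations in the small model and double Lie algebras}
}

\subsection{The relations}
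By Claim I and (\ref{eq:J}), the underlying properad of $\Delta\PCYf_d$ is
$$
(\PCYf_d)_0\,/\,\p(\PCYf_d)_1 .
$$
So it is generated by the corollas (\ref{eq:four}), with one quadratic relation $\p c=0$ for each admissible six-valent corolla $c$. Up to rotation there are seven of these. Such a corolla has no ghosts; or one, two or three incoming ghosts; or one or two outgoing ghosts; or a pair of opposite ghosts. They correspond to the seven relations displayed in \cite[\S 2.2]{M2}.

\subsection{Leray's theorem}\label{sec:dlie}
The connected graphs without ghosts span a direct summand of the complex $(\PCYf_d,\p)$. With the unit adjoined, this summand is the dg free properad $\DLie_{d,\infty}$ on alternating corollas of valency $\geq 4$. By Claim II its cohomology is concentrated in excess zero. There it is generated by the four-valent corolla, modulo the image of the six-valent one, which is the double Jacobi identity. Thus the projection
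$$
\DLie_{d,\infty}\lon\DLie_d
$$
onto the properad of (degree shifted) double Lie algebras is a quasi-isomorphism. This is the Koszulness theorem of \cite{L}, in the form in which it enters \cite{M1,M2}.

\begin{thebibliography}{KTV}

\bibitem[F]{F} Robin Forman, {\it Morse theory for cell complexes}, Adv.\ Math.\ {\bf 134} (1998), 90--145.

\bibitem[HO]{HO} Alexander He{\ss} and Viktoriya Ozornova, {\it Factorability, string rewriting and discrete Morse theory}, arXiv:1412.3025 (2014).

\bibitem[IKV]{IKV} Natalia Iyudu, Maxim Kontsevich and Yannis Vlassopoulos, {\it Pre-Calabi-Yau algebras as noncommutative Poisson structures}, J.\ Algebra {\bf 567} (2021), 63--90.

\bibitem[Kh]{Kh} Anton Khoroshkin, {\it The properad of quadratic Poisson structures is Koszul}, arXiv:2601.13921 (2026).

\bibitem[KTV]{KTV} Maxim Kontsevich, Alex Takeda and Yiannis Vlassopoulos, {\it Pre-Calabi-Yau algebras and topological quantum field theories}, Eur.\ J.\ Math.\ {\bf 11} (2025), article 15.

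\bibitem[L]{L} Johan Leray, {\it Protoperads II: Koszul duality}, J.\ \'Ec.\ polytech.\ Math.\ {\bf 7} (2020), 897--941.

\bibitem[MV]{MV} Martin Markl and Alexander Voronov, {\it PROPped-up graph cohomology}, in: Algebra, Arithmetic, and Geometry, Vol.\ II, Progr.\ Math.\ {\bf 270}, Birkh\"auser (2009), 249--281.

\bibitem[M1]{M1} Sergei Merkulov, {\it A low-valence ribbon graph complex computing the cohomology of $\mathcal{M}_{g,m}$}, arXiv:2605.04950 (2026).

\bibitem[M2]{M2} Sergei Merkulov, {\it On dg properads of pre-CY algebras}, arXiv:2607.10290 (2026).

\bibitem[Q]{Q} Alexandre Quesney, {\it Balanced infinitesimal bialgebras, double Poisson gebras and pre-Calabi-Yau algebras}, arXiv:2312.14893 (2023).

\bibitem[S]{S} Emil Sk\"oldberg, {\it Morse theory from an algebraic viewpoint}, Trans.\ Amer.\ Math.\ Soc.\ {\bf 358} (2006), 115--129.

\bibitem[TZ]{TZ} Thomas Tradler and Mahmoud Zeinalian, {\it Algebraic string operations}, K-Theory {\bf 38} (2007), 59--82.

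\end{thebibliography}

\end{document}
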